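# Sharply transitive sets in symplectic groups: a proof by polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller and Nagy proved that the symplectic groups of dimension at least 4 in characteristic 2 contain no sharply transitive set, either on nonzero vectors or on projective points. We obtain this by summing one polarization identity over the supposed set. No facts about quadrics are needed, and for the action on vectors the identity has three terms. We also simplify their proofs for the McLaughlin group and for symmetric designs.

## 1. Known results and what is new

A set $S$ of permutations of a finite set $\Omega$ is *sharply transitive* if, for every $x\in\Omega$, the map $g\mapsto gx$ is a bijection $S\to\Omega$. Then $|S|=|\Omega|$, and for every function $f$ from $\Omega$ to an abelian group,

$$\sum_{g\in S}f(gx)=\sum_{y\in\Omega}f(y)\qquad\text{for all }x\in\Omega. \tag{1}$$

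The set is *sharply 2-transitive* if it is sharply transitive on ordered pairs of distinct points.

The paper [MN] of Müller and Nagy has five non-existence theorems and does not single one out. We take the first as the main theorem, and prove the other four as well.

**Theorem 1** (Müller–Nagy). *Let $q$ be a power of $2$ and let $n\ge2$. Neither of the following groups contains a sharply transitive set:*

- $\mathrm{Sp}(2n,q)\rtimes\mathrm{Aut}(\mathbb F_q)$, *acting on* $\mathbb F_q^{2n}\setminus\{0\}$;
- $\mathrm{PSp}(2n,q)\rtimes\mathrm{Aut}(\mathbb F_q)$, *acting on the points of* $\mathrm{PG}(2n-1,q)$.

**Previous work.** O'Nan [O] and Grundhöfer and Müller [GM] excluded sharply transitive sets from many groups by character theory. Müller and Nagy introduced a counting method: find $B,C\subseteq\Omega$ and a prime that divides every $|B\cap gC|$ but not $|B||C|$. Barth [B] applied this method to the orthogonal groups over $\mathbb F_2$, and Nagy [N] applied Theorem 1 to quasifields. Bamberg and Mattheus [BM] recently completed the determination of the $q$ for which $\mathrm{SL}(2,q)$ contains a set sharply transitive on nonzero vectors.

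The simplest proof of Theorem 1 known to me is the original one. It has four steps:

1. Choose an elliptic quadric whose equation polarizes to the symplectic form.
2. Use the formula for its number of points.
3. Use the fact that every nonsingular line meets it in 0 or 2 points, and double count.
4. Lift both sets to the vector space and recount.

**What is new.** The theorems are known. The contribution consists of the following proofs.

- **Theorem 1 on vectors (§2.1).** The proof uses only $Q(u)+Q(v)+Q(u+v)=\langle u,v\rangle$. No quadric, line or intersection number occurs.
- **Theorem 1 in full (§2.2).** One argument treats both actions. Any quadratic form $Q$ that polarizes to the symplectic form will do, and neither its type nor its number of zeros is needed. Steps 2 and 4 disappear, and step 1 becomes an explicit formula. Step 3 is replaced by a polynomial identity, which is an algebraic form of the parity fact used there. We prove that identity from scratch.
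- **The McLaughlin group (§3).** A rank-one matrix replaces the case analysis in the Witt design.
- **Symmetric designs (§4).** One count replaces two counts and a divisibility argument.

The proofs in [MN] for $M_{22}$ and $A_n$ are already single parity counts, and I have not simplified them in substance. They are included in §5 for completeness. The remarks on $M_{24}$ in [MN] are not treated.

The idea of summing over $S$ is common to [O, GM, MN], and [BM] applies it to polynomials in the defining characteristic. The power sums in §2.2 are those of the usual proof of the Chevalley–Warning theorem.

## 2. Proof of Theorem 1

Let $V=\mathbb F_q^{2n}$, with basis $e_1,\dots,e_{2n}$ and symplectic form $\langle\,,\rangle$. Every element of either group is induced by an invertible semilinear map $g$ satisfying $\langle gu,gv\rangle=\langle u,v\rangle^\sigma$ for some field automorphism $\sigma$.

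Suppose that $S$ is a sharply transitive set in either group. Then $|S|$ is $q^{2n}-1$ or $(q^{2n}-1)/(q-1)$, so $|S|$ is odd.

Put $Q(x)=\sum_{i<j}\langle e_i,e_j\rangle x_ix_j$. Since the characteristic is 2,

$$Q(su+tv)=Q(u)s^2+\langle u,v\rangle st+Q(v)t^2. \tag{2}$$

All sums in this section are taken in $\mathbb F_q$.

### 2.1. The action on vectors

Let $u,v$ be distinct nonzero vectors with $\langle u,v\rangle=\varepsilon\in\{0,1\}$. Field automorphisms fix $\varepsilon$, so for every $g\in S$,

$$\varepsilon=Q(gu)+Q(gv)+Q\bigl(g(u+v)\bigr).$$

Summing over $S$ and using (1) gives $\varepsilon=3\sum_{w\ne0}Q(w)$. The right side does not depend on $u,v$, but both values of $\varepsilon$ occur. This is a contradiction. ∎

### 2.2. Both actions at once

This proof is independent of §2.1. We replace $Q$ by $f=Q^{q-1}$. Since $f(\lambda w)=f(w)$ for $\lambda\ne0$, this is a function on projective points as well as on vectors. It satisfies

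$$\sum_{s,t\in\mathbb F_q}f(su+tv)=\langle u,v\rangle^{q-1}. \tag{3}$$

To see this, write the right side of (2) as $as^2+cst+bt^2$ and expand its $(q-1)$-th power. We have $\sum_s s^e=0$ for $0\le e<q-1$. So the only monomial of degree $2(q-1)$ with nonzero sum is $(st)^{q-1}$, whose sum is 1. Its coefficient is

$$\sum_{0\le 2i\le q-1}\binom{q-1}{2i}\binom{2i}{i}(ab)^ic^{q-1-2i}=c^{q-1},$$

because $\binom{2i}{i}$ is even for $i\ge1$. This proves (3).

By (1), in either action, $\kappa=\sum_{g\in S}f(gw)$ is the same for all vectors $w\neq0$. Let $u,v$ be linearly independent, with span $P$. Each $g\in S$ maps $P$ bijectively onto the span of $gu,gv$. It also preserves the value $\langle u,v\rangle^{q-1}\in\{0,1\}$. Since $|S|$ is odd and $f(0)=0$, identity (3) gives

$$\langle u,v\rangle^{q-1}=\sum_{g\in S}\langle gu,gv\rangle^{q-1}=\sum_{w\in P\setminus\{0\}}\ \sum_{g\in S}f(gw)=(q^2-1)\kappa .$$

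So either all independent pairs are orthogonal or none is. The first is false because the form is nonzero. The second is false because $\dim u^\perp=2n-1\ge2$ for $u\ne0$. ∎

## 3. The McLaughlin group

For the remaining theorems, take $f$ in (1) to be the integer-valued indicator function of a set $B\subseteq\Omega$, and sum over $x$ in a set $C\subseteq\Omega$. This gives the count used in [MN]:

$$\sum_{g\in S}|B\cap gC|=|B||C|. \tag{4}$$

The members of a sharply 2-transitive set that fix a given point are sharply transitive on the other points. This accounts for the last sentence of each of Theorems 2, 3 and 4.

**Theorem 2** ([MN]; the consequence is from [GM]). *The group $\mathrm{McL}{:}2$ contains no sharply transitive set in its action on 275 points. Hence $\mathrm{Co}_3$ contains no sharply 2-transitive set in its action on 276 points.*

We use the following standard facts [Br; BCN, §11.4H]. The group $\mathrm{McL}{:}2$ is the automorphism group of the McLaughlin graph. This graph is strongly regular with parameters $(275,112,30,56)$, so its adjacency matrix $A$ has spectrum $112^1,\,2^{252},\,(-28)^{22}$. It has a set $B$ of 22 pairwise non-adjacent vertices.

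*Proof.* The matrix $M=A-2I$ has rank 23 and row sums 110. List the vertices of $B$ first, and let $N$ consist of the first 22 columns of $M$. Then

$$M=\begin{pmatrix}-2I&X\\X^{T}&Y\end{pmatrix},\qquad R:=NN^T+2M=\begin{pmatrix}0&0\\0&X^TX+2Y\end{pmatrix}.$$

Block elimination in $M$ shows that $Y+\frac12X^TX$ has rank $23-22=1$. So $R$ is a symmetric integer matrix of rank one. Write $R=d\,zz^T$, where $z$ is an integer vector whose entries have greatest common divisor 1. The products $z_iz_j$ also have greatest common divisor 1, so $d$ is an integer.

Adding all entries of $R$ gives

$$d\Bigl(\sum_i z_i\Bigr)^2=22\cdot110^2+2\cdot275\cdot110=3\cdot330^2.$$

The exponent of 3 on the right is odd. Hence 3 divides $d$, and so it divides every entry of $R$.

Let $i,j$ be distinct non-adjacent vertices, and let $C$ be the set of their 56 common neighbours. Since $M_{ij}=0$,

$$R_{ij}=\sum_{b\in B}M_{ib}M_{jb}=|B\cap C|.$$

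Likewise $|B\cap gC|=R_{gi,gj}$ is divisible by 3 for every automorphism $g$. A sharply transitive set would therefore give $3\mid 22\cdot56$ by (4), which is false. ∎

## 4. Symmetric designs

A symmetric $(v,k,\lambda)$ design is *nontrivial* if $1<k<v-1$. We use three textbook facts: distinct blocks meet in $\lambda$ points; $(v-1)\lambda=k(k-1)$; and the complements of the blocks form a symmetric design with the same automorphisms.

**Theorem 3** ([GM], reproved in [MN]). *In the automorphism group of a nontrivial symmetric design, the stabilizer of a point $\omega$ contains no set that is sharply transitive on the other points. Hence the group contains no set that is sharply 2-transitive on points.*

*Proof.* Passing to the complementary design if necessary, assume $2\le k\le v/2$. Then $\lambda=k(k-1)/(v-1)$ satisfies $0<\lambda<k/2$.

Suppose $S$ fixes $\omega$ and is sharply transitive on the other points. Choose a block $B$ missing $\omega$, and let $a$ be the number of $g\in S$ with $gB=B$. By (4),

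$$k^2=(v-1)\lambda+a(k-\lambda)=k^2-k+a(k-\lambda).$$

Thus the integer $a=k/(k-\lambda)$ lies strictly between 1 and 2, a contradiction. ∎

The displayed count is the first of the two in [MN]. Complementation makes the rest of their argument unnecessary.

## 5. The two remaining theorems

These proofs are those of [MN], condensed.

**Theorem 4.** *The group $M_{22}$ contains no sharply transitive set on 22 points. Hence $M_{23}$ contains no sharply 2-transitive set on 23 points.*

*Proof.* The group $M_{22}$ is the stabilizer of a point in the automorphism group of the Steiner system $S(4,7,23)$. Any two blocks of this system meet in 1, 3 or 7 points. Let $B=C$ be a block missing the fixed point. Then (4) writes 49 as a sum of 22 odd numbers, which is impossible. ∎

**Theorem 5.** *If $n\equiv2,3\pmod4$, then $A_n$ contains no sharply 2-transitive set.*

*Proof.* In a sharply 2-transitive set, each of the $\binom n2$ pairs $i<j$ is inverted by exactly $\binom n2$ members. The total number of inversions is therefore $\binom n2^2$, which is odd. So some member is an odd permutation. ∎
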